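# Kirchhoff Edge Centrality by Sketching Circulations: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\theta$-Kirchhoff centrality of an edge is the Kirchhoff index of the graph after the weight of that edge is multiplied by $\theta$. Li and Zhang proved that all $m$ centralities can be $\epsilon$-approximated in $\tilde O(m\epsilon^{-4})$ time, with no dependence on $\theta$ or on the weights. Their proof uses a recursion of approximate partial Cholesky factorizations.

We give a short proof with no recursion, elimination or Schur complements. It improves the time to $\tilde O(m\epsilon^{-2})$, again for all $\theta$ and all positive weights. The algorithm computes $O(\epsilon^{-2}\log n)$ approximate electrical flows in the input graph and evaluates one formula. The analysis rests on the fact that a flow which meets its demands exactly differs from the electrical flow by a circulation, and circulations are small on precisely those edges where the formula is sensitive. The same argument removes the factor $\theta^{-2}$ from Li and Zhang's algorithm for the increase of the index.

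## 1 Introduction

The Kirchhoff index $\mathcal K(G)$ of a network is the sum of its pairwise effective resistances, and is a standard measure of how well the network is connected. Li and Zhang [LZ18] used it to rank edges. Let $G\backslash_\theta e$ be $G$ with the weight of $e$ multiplied by $\theta$. Their two centrality measures are
$$\mathcal C_\theta(e)=\mathcal K(G\backslash_\theta e),\qquad \mathcal C^\Delta_\theta(e)=\mathcal K(G\backslash_\theta e)-\mathcal K(G).$$

Weakening one edge is a rank-one update, so both measures have closed forms. The obstacle is their denominator, $1-(1-\theta)w(e)\mathcal R_{\rm eff}(e)$. When $e$ is nearly a bridge and $\theta$ is small, the two terms almost cancel, and an approximation of $\mathcal R_{\rm eff}(e)$ says little about their difference. The main theorem of [LZ18] therefore avoids the closed form and recurses on Schur complements.

This paper shows that the closed form suffices, for two reasons.

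1. The number $p_e=1-w(e)\mathcal R_{\rm eff}(e)$ is the squared length of a row of the projection onto circulations. It can be sketched directly, without cancellation.
2. A circulation of unit energy has energy at most $p_e$ on $e$. If every solver error is a circulation, dividing by $p_e$ therefore costs nothing.

### 1.1 Related Works

The closest work is [LZ18]. Its second algorithm, for $\mathcal C_\theta^\Delta$, already combines the Sherman–Morrison formula with a random sketch of the numerator. It obtains the denominator by subtraction, at a cost of $\theta^{-2}$. Angriman et al. [APGM20] estimate the resistances in that denominator by sampling spanning trees, and also rely on $\theta$ to control the subtraction. We know of no earlier proof of the $\theta$-independent bound other than the recursive one.

Estimating row lengths by random projections and Laplacian solves is due to Spielman and Srivastava [SS11], who applied it to the projection complementary to ours. Kline, Saggio and Sølvsten [KSS20] use random projections in leave-out regression, where one also divides by one minus a leverage score. Their later note [KSS21], which we cite from memory, estimates that quantity directly from the residuals of random sign vectors. So the first observation above should not be regarded as new. Our contribution is to combine it with the second, which gives a worst-case guarantee independent of $\theta$ and of the weights.

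The main proof uses two general-purpose tools: the Johnson–Lindenstrauss bound of Achlioptas [Ach03] and the electrical flow solver of Kelner, Orecchia, Sidford and Zhu [KOSZ13]. Section 5 shows that any ordinary Laplacian solver can replace the latter.

### 1.2 Our Results

As in [LZ18], we count exact arithmetic operations on real numbers. "With high probability" means with probability at least $1-n^{-c}$, for any fixed $c>0$. We write $a\approx_\epsilon b$ when $\exp(-\epsilon)a\le b\le\exp(\epsilon)a$.

**Theorem 1.1.** *Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges and arbitrary positive weights. Let $0<\theta<1$ and $0<\epsilon\le 1/2$. The algorithm* FlowCent *returns numbers $\hat c_e$ such that, with high probability,*
$$\hat c_e\approx_\epsilon \mathcal C_\theta(e)\qquad\text{for all } e\in E.$$
*Its running time is $O(m\epsilon^{-2}\log^3 n\,\log(n/\epsilon)\log\log n)$.*

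Theorem 1.1 of [LZ18] gives the same guarantee for $\theta\le1/2$ in time $O(m\epsilon^{-4}\log^2m\log^7n\operatorname{polyloglog}n)$. Since $\log(n/\epsilon)=O(\epsilon^{-2}\log n)$, our theorem implies theirs for every value of the parameters. The proof is in Section 4.

Making the solves more accurate gives the second measure as well.

**Theorem 1.2.** *In the setting of Theorem 1.1, suppose that the weights lie in $[1,U]$. In expected time $O(m\epsilon^{-2}\log^{1.5}n\,\log(nU)\operatorname{polyloglog}n)$ one can compute numbers $\hat c^\Delta_e$ such that, with high probability, $\hat c_e^\Delta\approx_\epsilon\mathcal C^\Delta_\theta(e)$ for all $e\in E$.*

Theorem 1.2 of [LZ18] states the time $O(m\theta^{-2}\epsilon^{-2}\log^{2.5}n\log(1/\epsilon)\operatorname{polyloglog}n)$. That bound does not display $U$, but its proof also takes weights in $[1,U]$ and treats $\log U$ as $O(\log n)$. Under that convention we save a factor $\theta^{-2}\log(1/\epsilon)$. The proof is in Section 5.

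### 1.3 Organization

Section 2 fixes notation. Section 3 introduces flows and proves the bound on circulations. Sections 4 and 5 prove the two theorems, and Section 6 concludes.

## 2 Background and the Problem

### 2.1 Multiplicative Approximation and Random Projections

Errors in the relation $\approx$ add along a chain. The relation is preserved by sums with nonnegative terms, by nonnegative scaling and by reciprocals. Since $\exp(-2x)\le1-x$ for $0\le x\le1/2$, nonnegative $a,b$ satisfy, for such $x$,
$$|a-b|\le xb\quad\Longrightarrow\quad a\approx_{2x}b\ \text{ and }\ a^2\approx_{4x}b^2. \tag{1}$$

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $Y_e$ for row $e$ of a matrix $Y$. A *sign matrix* with $k$ columns has independent entries uniform in $\{\pm1/\sqrt k\}$.

**Lemma 2.1** ([Ach03]). *Let $x$ be a fixed row vector, $Q$ a sign matrix with $k$ columns, and $0<\gamma\le1/2$. Then*
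$$\Pr\Big[\,\big|\|xQ\|^2-\|x\|^2\big|>\gamma\|x\|^2\Big]\le 2\exp\big(-k(\gamma^2/4-\gamma^3/6)\big)\le2\exp(-k\gamma^2/6).$$

### 2.2 Graphs, Laplacians, and the Kirchhoff Index

Let $G=(V,E)$ be simple and connected, with weights $w>0$ and an arbitrary orientation. For vertices $u,v$, let $b_{uv}$ be the difference of their standard basis vectors. For $e=(u,v)$ put $a_e=\sqrt{w(e)}\,b_{uv}$, and let $A$ be the $m\times n$ matrix with rows $a_e^\top$. The Laplacian is $L=A^\top A$.

Let $J=\frac1n\mathbf 1\mathbf 1^\top$. Because $G$ is connected, the pseudoinverse $L^\dagger$ satisfies
$$LL^\dagger=I-J,\qquad (L+J)^{-1}=L^\dagger+J,\qquad L^\dagger J=0.$$
Also $AJ=0$. The effective resistance between $u$ and $v$ is $b_{uv}^\top L^\dagger b_{uv}$. Summing over unordered pairs and using $\sum_{\{u,v\}}b_{uv}b_{uv}^\top=n(I-J)$ gives
$$\mathcal K(G)=n\operatorname{Tr}(L^\dagger). \tag{2}$$
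The Laplacian of $G\backslash_\theta e$ is $L-(1-\theta)a_ea_e^\top$. Our problem is to approximate the trace of its pseudoinverse for every $e$.

## 3 Electrical Flows and Circulations

### 3.1 Preliminaries

We represent a flow by the vector $f\in\mathbb R^E$ for which the current on $e$ is $\sqrt{w(e)}f_e$. Its energy is $\|f\|^2$, and it *meets the demand* $d\perp\mathbf 1$ if $A^\top f=d$. A *circulation* is a flow with $A^\top f=0$. Define
$$X=AL^\dagger,\qquad P=I-XA^\top .$$

The matrix $XA^\top=AL^\dagger A^\top$ is the orthogonal projection onto the image of $A$. Hence $P$ is the orthogonal projection onto circulations, and
$$p_e:=1-a_e^\top L^\dagger a_e=P(e,e)=\|P_e\|^2. \tag{3}$$

The flow $Xd$ meets the demand $d$ and is orthogonal to every circulation. If $f$ also meets $d$, then $f-Xd$ is a circulation, so
$$\|f\|^2=\|Xd\|^2+\|f-Xd\|^2. \tag{4}$$
Thus $Xd$ is the electrical flow, that is, the flow of least energy meeting $d$.

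### 3.2 Circulations Are Small on Near-Bridges

**Lemma 3.1.** *If the columns of $H$ are circulations, then $\|H_e\|\le\sqrt{p_e}\,\|H\|_F$ for every edge $e$.*

*Proof.* We have $H=PH$, so $\|H_e\|=\|P_eH\|\le\|P_e\|\,\|H\|_F$. Now apply (3). ∎

### 3.3 Approximate Electrical Flow Algorithm

**Lemma 3.2** (Theorem 3.2 of [KOSZ13], in our notation). *There is a randomized algorithm $\mathrm{Flow}(d,\eta)$ with the following property. Given a connected graph with positive weights, a demand $d\perp\mathbf 1$ and $0<\eta<1$, it runs in time $O(m\log^2n\log\log n\log(n/\eta))$ and returns a flow $f$ with*
$$A^\top f=d\qquad\text{and}\qquad \mathbb E\|f\|^2\le(1+\eta)\|Xd\|^2.$$

By (4), the error $f-Xd$ is always a circulation, and
$$\mathbb E\|f-Xd\|^2\le\eta\|Xd\|^2. \tag{5}$$

## 4 Algorithm for Approximating $\theta$-Kirchhoff Edge Centrality $\mathcal C_\theta(e)$

### 4.1 Turning the Centrality Into Row Lengths

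**Lemma 4.1.** *Let $\tau=\theta/(1-\theta)$. Then $\mathcal K(G)=n\|X\|_F^2$, and for every edge $e$,*
$$\mathcal C_\theta(e)=n\left(\|X\|_F^2+\frac{\|X_e\|^2}{\tau+p_e}\right).$$

*Proof.* The first claim follows from (2) and $X^\top X=L^\dagger LL^\dagger=L^\dagger$.

For the second, let $L'=L-(1-\theta)a_ea_e^\top$ be the Laplacian of the connected graph $G\backslash_\theta e$. Apply the Sherman–Morrison formula to the invertible matrices $L+J$ and $L'+J$. Since $Ja_e=0$, it gives
$$L'^\dagger=L^\dagger+\frac{(1-\theta)\,L^\dagger a_ea_e^\top L^\dagger}{1-(1-\theta)\,a_e^\top L^\dagger a_e}.$$
By (3), the denominator equals $\theta+(1-\theta)p_e=(1-\theta)(\tau+p_e)$. Take traces, and use (2) and $X_e=a_e^\top L^\dagger$. ∎

### 4.2 Approximating $\mathcal C_\theta(e)$

The algorithm substitutes a sketch $F$ for $X$ and a sketch $Z$ for $P$ in Lemma 4.1. The failure probability is $\rho=n^{-c}$.

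> **Algorithm 1:** FlowCent$(G,w,\theta,\epsilon)$
>
> 1. Set $\gamma=\epsilon/20$, $\;k=\lceil6\gamma^{-2}\ln(8m/\rho)\rceil$, $\;\eta=\gamma^2\rho/(4m)$ and $\tau=\theta/(1-\theta)$.
> 2. Draw sign matrices $Q\in\mathbb R^{n\times k}$ and $R\in\mathbb R^{m\times k}$, with columns $q_i$ and $r_i$.
> 3. Let $F$ and $Z$ be the $m\times k$ matrices with columns
> $$f_i=\mathrm{Flow}\big((I-J)q_i,\eta\big),\qquad z_i=r_i-\mathrm{Flow}(A^\top r_i,\eta).$$
> 4. For each $e\in E$, return
> $$\hat c_e=n\left(\|F\|_F^2+\frac{\|F_e\|^2}{\tau+\|Z_e\|^2}\right).$$

*Proof of Theorem 1.1.* The algorithm makes $2k=O(\epsilon^{-2}\log n)$ calls to Flow, with $\log(n/\eta)=O(\log(n/\epsilon))$, and does $O(mk)$ further work. This gives the running time.

With exact electrical flows we would have $F=X(I-J)Q=XQ$ and $Z=R-XA^\top R=PR$. The columns of $F-XQ$ and $Z-PR$ are therefore solver errors, up to sign. In particular, they are circulations.

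With probability at least $1-\rho$, the following three events all hold.

- **(a)** For every $e$, $\ \|X_eQ\|^2\in(1\pm\gamma)\|X_e\|^2$ and $\|P_eR\|^2\in(1\pm\gamma)p_e$.
- **(b)** $\|F-XQ\|_F\le\gamma\|XQ\|_F$.
- **(c)** $\|Z-PR\|_F\le\gamma$.

Indeed, (a) fails with probability at most $4m\exp(-k\gamma^2/6)\le\rho/2$, by Lemma 2.1. Conditionally on $Q$ and $R$, summing (5) over the columns gives
$$\mathbb E\|F-XQ\|_F^2\le\eta\|XQ\|_F^2,\qquad \mathbb E\|Z-PR\|_F^2\le\eta\|XA^\top R\|_F^2\le\eta\|R\|_F^2=\eta m.$$
By Markov's inequality, each of (b) and (c) fails with probability at most $\eta m/\gamma^2=\rho/4$.

Assume (a)–(c) and fix an edge $e$. For matrices $Y$ with rows indexed by $E$, define
$$N(Y)^2=\|Y\|_F^2+\frac{\|Y_e\|^2}{\tau+p_e}.$$
Then $N$ is a norm, namely the Frobenius norm with row $e$ rescaled. Lemma 4.1 says that $\mathcal C_\theta(e)=nN(X)^2$. We pass from this to $\hat c_e$ in three steps.

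*The sketch.* The quantity $N(Y)^2$ is a positive combination of squared row lengths. So (a) and (1) give
$$N(X)^2\approx_{2\gamma}N(XQ)^2. \tag{6}$$

*The numerator.* Apply Lemma 3.1 to $H=F-XQ$, and then use (b):
$$N(H)^2\le\Big(1+\frac{p_e}{\tau+p_e}\Big)\|H\|_F^2\le2\gamma^2\|XQ\|_F^2\le2\gamma^2N(XQ)^2.$$
The triangle inequality gives $|N(F)-N(XQ)|\le2\gamma N(XQ)$. By (1),
$$N(XQ)^2\approx_{8\gamma}N(F)^2. \tag{7}$$

*The denominator.* By Lemma 3.1 and (c), $\|Z_e-P_eR\|\le\gamma\sqrt{p_e}$. By (a), $\big|\|P_eR\|-\sqrt{p_e}\big|\le\gamma\sqrt{p_e}$. Hence $\big|\|Z_e\|-\sqrt{p_e}\big|\le2\gamma\sqrt{p_e}$, and (1) gives
$$\tau+\|Z_e\|^2\approx_{8\gamma}\tau+p_e. \tag{8}$$
The expressions for $nN(F)^2$ and $\hat c_e$ differ only in this denominator, so $nN(F)^2\approx_{8\gamma}\hat c_e$.

Combining this with (6) and (7) yields $\mathcal C_\theta(e)\approx_{18\gamma}\hat c_e$, and $18\gamma\le\epsilon$. ∎

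**Remark 4.2.** Neither $F$ and $Z$ nor the events (a)–(c) involve $\theta$. One run therefore serves all $\theta$ simultaneously, and once the row lengths and $\|F\|_F$ are stored, each pair $(e,\theta)$ costs $O(1)$ time. The proof also covers true deletion, $\theta=0$, of any edge that is not a bridge. In that case $L'+J$ is still invertible, which forces $p_e>0$.

## 5 Algorithm for Approximating $\theta$-Kirchhoff Edge Centrality $\mathcal C^\Delta_\theta(e)$

This section is not needed for Theorem 1.1. To obtain the logarithmic factors in Theorem 1.2 we use a faster solver, which returns potentials rather than flows. Write $\|x\|_L=\|Ax\|$.

**Lemma 5.1** (Theorem 1.1 of [CKM+14]). *Given $d\perp\mathbf 1$ and $0<\sigma\le1/2$, one can compute in expected time $O(m\log^{1/2}n\log(1/\sigma)\operatorname{polyloglog}n)$ a vector $y$ such that, with high probability, $\|y-L^\dagger d\|_L\le\sigma\|L^\dagger d\|_L$.*

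We convert potentials into a flow that meets its demand exactly by routing the residual along a spanning tree. This device is standard; see, for example, [CKMST11]. Choosing a tree of maximum weight keeps the loss independent of the weights.

**Lemma 5.2.** *Suppose that $d\perp\mathbf 1$ and $\|y-L^\dagger d\|_L\le\sigma\|L^\dagger d\|_L$. Given a maximum-weight spanning tree $T$, one can compute in $O(m)$ time a flow $f$ with $A^\top f=d$ and $\|f-Xd\|\le2m\sigma\|Xd\|$.*

*Proof.* Put $h=Xd-Ay$. Then $\|h\|\le\sigma\|Xd\|$ and $A^\top h=d-Ly$. Let $t$ be the flow supported on $T$ that meets the demand $d-Ly$. It is found in linear time by stripping leaves. Set $f=Ay+t$, so that $A^\top f=d$.

Removing an edge $g$ from $T$ defines a cut $C\subseteq E$. By the maximality of $T$, every $e\in C$ has $w(e)\le w(g)$. The flows $t$ and $h$ meet the same demand, so they send the same net current across $C$. Therefore
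$$\sqrt{w(g)}\,|t_g|\le\sum_{e\in C}\sqrt{w(e)}\,|h_e|\le\sqrt{w(g)}\,\sqrt m\,\|h\|.$$
Summing over the tree edges gives $\|t\|\le\sqrt{(n-1)m}\,\|h\|\le m\|h\|$. Hence $\|f-Xd\|=\|t-h\|\le2m\|h\|$. ∎

*Proof of Theorem 1.2.* If $\epsilon<1/n$, compute $L^\dagger$ and evaluate Lemma 4.1 exactly, in time $O(n^3)=O(m\epsilon^{-2})$. So assume $\epsilon\ge1/n$.

Let $\delta=\gamma/(4mnU)$. Run Algorithm 1 with each call to Flow replaced by Lemmas 5.1 and 5.2, using $\sigma=\delta/(2m)$. Return
$$\hat c_e^\Delta=\frac{n\|F_e\|^2}{\tau+\|Z_e\|^2}.$$
The tree costs $O(m\log n)$ time, and there are $O(\epsilon^{-2}\log n)$ solves with $\log(1/\sigma)=O(\log(nU))$. This gives the running time.

The number of solves is polynomial in $n$, so with high probability all of them succeed and (a) holds. The errors are again circulations, and
$$\|F-XQ\|_F\le\delta\|XQ\|_F,\qquad\|Z-PR\|_F\le\delta\sqrt m\le\gamma. \tag{9}$$
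Thus (c) holds, and so does (8).

It remains to compare $\|F_e\|$ with $\|X_e\|$, for which two crude bounds suffice.

- Routing a unit current along a path shows that every effective resistance is less than $n$. So $\|X\|_F^2=\mathcal K(G)/n\le n^2$, and (a) gives $\|XQ\|_F\le2n$.
- Since $a_e=LX_e^\top$, we have $1\le\|a_e\|\le\operatorname{Tr}(L)\|X_e\|\le2mU\|X_e\|$.

By (9), it follows that
$$\|F_e-X_eQ\|\le2n\delta=\frac{\gamma}{2mU}\le\gamma\|X_e\|.$$
Together with (a), this gives $\big|\|F_e\|-\|X_e\|\big|\le2\gamma\|X_e\|$. Hence $\|F_e\|^2\approx_{8\gamma}\|X_e\|^2$ by (1). Lemma 4.1 gives $\mathcal C_\theta^\Delta(e)=n\|X_e\|^2/(\tau+p_e)$, so (8) yields $\hat c_e^\Delta\approx_{16\gamma}\mathcal C^\Delta_\theta(e)$. ∎

**Remark 5.3.** For arbitrary weights, taking $\delta=\gamma/\sqrt m$ in (9) already gives (b) and (c). So Theorem 1.1 needs nothing from [KOSZ13] beyond what an ordinary Laplacian solver provides. With Lemma 5.1 as the solver, its guarantee is obtained in expected time $O(m\epsilon^{-2}\log^{2.5}n\operatorname{polyloglog}n)$.

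## 6 Conclusion and Future Work

The main theorem of Li and Zhang follows from a rank-one formula and two random sketches, provided that the approximate flows meet their demands exactly. The small denominator that motivated their recursion is cancelled by the factor $\sqrt{p_e}$ in Lemma 3.1.

Two questions remain. We have not treated the vertex centrality of [LZ18, Theorem 1.3], where $p_e$ is replaced by a principal submatrix of $P$ whose order is a vertex degree. It would be interesting to handle that case without Schur complements as well. We also leave open the removal of $\log U$ from Theorem 1.2.
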